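\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\trc}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Hidden symmetries of black holes beyond Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A principal conformal Killing-Yano tensor makes geodesic motion completely
integrable, and the Einstein spaces which carry it are the Kerr-NUT-(A)dS
metrics. We extend this uniqueness theorem to gravity with higher powers of
the curvature, in all dimensions and at finite coupling. For Lovelock
theories the answer is complete: for every choice of couplings other than
Einstein gravity, a vacuum solution with a principal tensor has constant
curvature. The same is true for almost every Lagrangian of a given degree
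$k\ge2$ in the Riemann tensor, with the necessary exception of quadratic
gravity in four dimensions. These statements are local. For asymptotically
flat or (A)dS solutions it is enough that one explicit combination of the
couplings is non-zero, and the tensor may be degenerate as long as two of its
eigenvalues are non-constant. The proofs use the singularity of the field
equations at complex points where two eigenvalues collide.
\end{abstract}

\section{Introduction}

This paper asks which theories of gravity have rotating black holes with the
hidden symmetries of the Kerr metric. In Einstein gravity these symmetries
come from a {\em principal conformal Killing-Yano tensor}. In $D$ dimensions
it yields $D$ commuting integrals of geodesic motion, and it fixes the metric
up to $[D/2]$ functions of one variable. The Einstein equations then select
the Kerr-NUT-(A)dS family (see the reviews \cite{Fr,LRR}). Only the last step
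uses field equations, so one might hope that other choices of the functions
give integrable black holes in higher curvature gravity. We carry out this
step for all Lovelock theories and for almost all Lagrangians polynomial in
the Riemann tensor. The result is a stronger uniqueness theorem. Within these
classes, a principal tensor on a solution of non-constant curvature
determines both the metric and the theory: the metric is Kerr-NUT-(A)dS and
the theory is Einstein gravity.

The closest earlier results known to us concern the Kerr-Schild ansatz.
Anabal\'on {\it et al} \cite{Ana} showed that the ansatz which gives the five
dimensional Kerr-(A)dS metric fails in Einstein-Gauss-Bonnet gravity, and
they found a different rotating solution at a critical coupling. Higher
Lovelock orders were studied in \cite{EK,CFLP}. Aliev \cite{Al} proved that
in quadratic $f(R)$ gravity a Kerr-Schild ansatz with a free mass function
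gives only Kerr-AdS. Krtou\v s \cite{Kr} obtained a related negative result
for aligned Maxwell fields in Einstein gravity. Here all the metric functions
are free, the dimension and the order of the theory are arbitrary, and
critical Lovelock couplings are included.

\section{Canonical form of metric}

\subsection{Principal tensor and off-shell metric}

Let $D=2n+\ve\ge4$ with $\ve=0,1$. A closed conformal Killing-Yano 2-form
obeys
\be\label{pcky}
\nabla_{\gamma}h_{\mu\nu}=g_{\gamma\mu}\xi_{\nu}-g_{\gamma\nu}\xi_{\mu}\, .
\ee
It is called {\em principal} if its eigenvalues $\pm ix_a$, $a=1,\ldots,n$,
are functionally independent. In Lorentzian signature we make the customary
assumption that the gradients of the $x_a$ are not null. The null case
\cite{null} is not considered. Put $y_a=x_a^2$. According to \cite{KFK,HOY},
near a generic point the metric is
\be\label{off}
ds^2=\sum_{a=1}^n\Big[\frac{dy_a^2}{4y_aQ_a}
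+Q_a\Big(\sum_{j=0}^{n-1}A_a^{(j)}d\psi_j\Big)^2\Big]
+S\Big(\sum_{j=0}^{n}A^{(j)}d\psi_j\Big)^2 ,
\ee
\be
Q_a=\frac{X_a(y_a)}{U_a}\,,\qquad U_a=\prod_{b\ne a}(y_a-y_b)\,,\qquad
S=\frac{c}{A^{(n)}}\, .
\ee
Here $A^{(j)}$ and $A^{(j)}_a$ are the coefficients of $\beta^j$ in
$\prod_b(1+\beta y_b)$ and $\prod_{b\ne a}(1+\beta y_b)$, and $c=0$ for even
$D$. For odd $D$ the last term may also be $\pm A^{(n)}d\phi^2$, which is the
limit $c\to0$ with $\psi_n=\phi/\sqrt{|c|}$.

We call (\ref{off}) a {\em canonical metric}. The $y_a$ range over disjoint
real intervals $I_a$ which do not contain zero, and $X_a$ is smooth and
non-zero on $I_a$. For a black hole $y_1=-r^2$, where $r$ is the radial
coordinate.

The squares in (\ref{off}) define an orthonormal frame $e^a,e^{\hat a},e^0$,
which we allow to be complex. With $\omega_a=e^a\wedge e^{\hat a}$ one has
\be\label{hxi}
h=\sum_a x_a\omega_a\,,\qquad \xi=\sum_a\sqrt{Q_a}\,e^{\hat a}+\sqrt S\,e^0\, ,
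\ee
and $\nabla\xi$ is a linear combination of the $\omega_a$ \cite{HOY}. We also
use
\be
T=\xi^\mu\xi_\mu=\sum_a\frac{F_a}{U_a}\,,\qquad
F_a=X_a-\frac{(-1)^nc}{y_a}\, .
\ee
The metric is Einstein exactly when $F_a=P(y_a)+b_ax_a^{1-\ve}$, where the
$b_a$ are constants and $P$ is a polynomial of degree at most $n$
\cite{CLP,HHOY}. This is the Kerr-NUT-(A)dS family.

\subsection{Curvature}

We write the curvature as a double form (see e.g.\ \cite{Lab}). Double forms
are sums of terms $\alpha\otimes\beta$, multiplied by the rule
$(\alpha\otimes\beta)(\alpha'\otimes\beta')=
(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')$. We only need terms in which
the degrees of $\alpha$ and $\beta$ have equal parity, and these commute.
Define
\begin{gather}
g_a=e^a\otimes e^a+e^{\hat a}\otimes e^{\hat a}\,,\qquad
g_0=\ve\, e^0\otimes e^0\,,\qquad v_a=\omega_a\otimes\omega_a\,,\\
J_a=\big(e^a\otimes e^{\hat a}-e^{\hat a}\otimes e^a,\ \
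\omega_a\otimes1+1\otimes\omega_a,\ \ i(\omega_a\otimes1-1\otimes\omega_a)\big)\, .
\end{gather}
The four components $V_a^0,\ldots,V_a^3$ of $V_a=(g_a,J_a)$ obey
\be\label{alg}
V_a^iV_a^j=2\delta^{ij}v_a\,,\qquad V_a^iv_a=0\, .
\ee
Let $\Omega=\sum_{A,B}R_{AB}\otimes e^A\wedge e^B$, where $R_{AB}$ are the
curvature 2-forms. Constant curvature $\lambda$ means $\Omega=\lambda g^2$.

Write $T_a=\pa T/\pa x_a$ and $T_{aa}=\pa^2T/\pa x_a^2$. The curvature
computed by Hamamoto, Houri, Oota and Yasui \cite{HHOY} is
\begin{gather}
\Omega=-\sum_aT_{aa}v_a+2\sum_{a<b}(B_{ab}\,g_ag_b+C_{ab}\,J_a\cdot J_b)
-\sum_a\frac{T_a}{x_a}\,g_ag_0\,,\label{curv}\\
B_{ab}\pm C_{ab}=-\frac{T_a\mp T_b}{2(x_a\mp x_b)}\, .\nonumber
\end{gather}
It is invariant under the torus which rotates the $n$ planes
$(e^a,e^{\hat a})$. This structure is studied in \cite{MK}. The scalar
curvature is \cite{HHOY}
\be\label{scal}
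R=-\sum_a\frac{K_a}{U_a}\,,\qquad K_a=4y_aF_a''+(2+4\ve)F_a'\, ,
\ee
where primes denote derivatives with respect to $y_a$.

Introduce a complex parameter $z$ and put
\begin{gather}
p(z)=\prod_a(z-y_a)\,,\qquad \rho(z)=z\,G(z)^2+J(z)\cdot J(z)\,,\nonumber\\
G(z)=\frac{g_0}{z}+\sum_a\frac{g_a}{z-y_a}\,,\qquad
J(z)=\sum_a\frac{x_aJ_a}{z-y_a}\, .\label{rho}
\end{gather}
Differentiating $T=\sum_a\Res_{z=y_a}F_a(z)/p(z)$ and using (\ref{alg}), one
brings (\ref{curv}) to the form
\be\label{res}
\Omega=-\sum_a\Res_{z=y_a}\frac{F_a(z)\rho(z)}{p(z)}\, .
\ee
In these residues $F_a$ stands for its Taylor series at $y_a$.

Suppose that all $F_a$ equal one polynomial $-\lambda z^n+\ldots$ of degree
at most $n$. Since $g_0^2=0$, the only other pole in (\ref{res}) is at
infinity, where $\rho\simeq g^2/z$. Hence $\Omega=\lambda g^2$. To prove that
a metric has constant curvature it is therefore enough to show that the $F_a$
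have this form.

\section{Higher curvature gravity}

\subsection{Definitions}

Consider a Lagrangian
\be
L=L_0+L_1+\ldots+L_k\,,\qquad k\ge2\, .
\ee
Here $L_j$ is a real linear combination of complete metric contractions of
the Riemann tensor and its covariant derivatives, with $2j$ derivatives of
the metric in total. We call $L$ {\em algebraic} if no covariant derivatives
occur. The vacuum field equations are written $E^\mu{}_\nu=0$. Under a
constant rescaling $g\to Cg$, the contribution of $L_j$ to $E^\mu{}_\nu$ is
multiplied by $C^{-j}$.

A {\em Lovelock theory} of order $k$ \cite{Lov} has $D\ge2k+1$ and
\be\label{lov}
E^\mu{}_\nu=\sum_{j=0}^k\frac{\alpha_j}{2^j}\,
\delta^{\mu\mu_1\ldots\mu_{2j}}_{\nu\nu_1\ldots\nu_{2j}}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots
R^{\nu_{2j-1}\nu_{2j}}{}_{\mu_{2j-1}\mu_{2j}}\,,\qquad \alpha_k\ne0\, .
\ee
Let $\trc$ of a double form be the sum of the coefficients of
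$e^I\otimes e^I$ over increasing multi-indices $I$. Let $\trc_A$ be the same
sum after $e^A$ is set to zero. The diagonal frame components of (\ref{lov})
are
\be\label{lovd}
E^A{}_A=\sum_{j=0}^k\alpha_j\trc_A\Omega^j\qquad\mbox{(no sum over $A$)}.
\ee

\subsection{A test metric}

Take the product of flat space with the Gibbons-Hawking metric \cite{GH}
whose potential is linear,
\be\label{test}
g_*=u\,(du^2+dv^2+d\zeta^2)+\frac{(dt+v\,d\zeta)^2}{u}
+ds^2(\mathbb{R}^{D-4})\,,\qquad u>0\, .
\ee
It is Ricci flat. One half of the four dimensional Weyl tensor vanishes, and
the other has eigenvalues $u^{-3}(-2,1,1)$. Isometries and homotheties
together act transitively.

We call a theory {\em exceptional} if $g_*$ solves the field equations of
$L_k$ alone. For algebraic theories there is a simple criterion.

\medskip\noindent
{\bf Proposition.} {\it Let $L_k$ be algebraic and $(D,k)\ne(4,2)$. If the
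value $\alpha$ of $L_k$ on $g_*$ at $u=1$ is non-zero, the theory is not
exceptional.}
\medskip

{\it Proof.} For $k=2$ the field equations on a Ricci flat metric are
proportional to
$4R_{\mu\alpha\beta\gamma}R_\nu{}^{\alpha\beta\gamma}
-g_{\mu\nu}R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$. For
$D\ge5$ this is non-zero along a flat direction of $g_*$.

For $k\ge3$ deform the four dimensional factor to
\be
e^{2\sigma(u)}\Big[\frac{u\,du^2}{f(u)}+u\,(dv^2+d\zeta^2)
+\frac{f(u)}{u}(dt+v\,d\zeta)^2\Big]\, .
\ee
The metric in the brackets is K\"ahler, with scalar curvature $-f''/u$. After
division by $u^2$ it has the same form with $u,f$ replaced by $1/u,f/u^4$,
and it is K\"ahler for the opposite orientation (see \cite{ACG}). The
self-dual Weyl tensor of a K\"ahler surface has eigenvalues $R(2,-1,-1)/12$.
So the half of the Weyl tensor which is non-zero for $g_*$ now has
eigenvalues $W(-2,1,1)$, where
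\be
W=e^{-2\sigma}\Big(\frac{f}{u^3}-\frac{f'}{2u^2}+\frac{f''}{12u}\Big)\, .
\ee
To first order in $\sigma$ and $f-1$ the scalar curvature is
$R=-(f''+6\sigma'')/u$. The volume density is $ue^{4\sigma}$.

The differential of $L_k$ at the curvature of $g_*$ is invariant under the
group $U(2)$ which fixes this curvature. The traceless Ricci part and the
other half of the Weyl tensor contain no invariant vector. Hence to first
order $L_k=\alpha W^k+\beta W^{k-1}R$ with a constant $\beta$.

Suppose that $g_*$ is a solution. The level sets of $u$ have compact
quotients, so the action is stationary under variations of $\sigma$ and $f$
with compact support in $u$. With $q=3k-3$ these variations give
\be
(4-2k)\alpha=6\beta q(q+1)\,,\qquad k\alpha(q-2)(q-3)=12\beta q(q+1)\, .
\ee
Eliminating $\beta$ we get $\alpha(k-2)(3k-1)(3k-4)=0$, so $\alpha=0$.
$\square$

For example, the trace of the $k$th power of the curvature operator has
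$\alpha\propto(-2)^k+2\ne0$. Thus $\alpha=0$ is a proper hyperplane for every
$k\ge2$. The criterion covers all quadratic theories with a Riemann squared
term in $D\ge5$. It also covers all cubic theories with a Weyl cubed term in
$D=4$, such as Einsteinian cubic gravity \cite{BC}. Lovelock theories with
$k\ge3$ are exceptional, because $\Omega^3=0$ for $g_*$, and they need a
separate argument.

\subsection{Uniqueness theorems}

\noindent
{\bf Theorem 1.} {\it In a Lovelock theory of order $k\ge2$ with arbitrary
couplings, every canonical metric which solves the field equations has
constant curvature.}

\medskip\noindent
{\bf Theorem 2.} {\it Let $D\ge4$, $k\ge2$, and let a canonical metric solve
the field equations of a non-exceptional theory. It has constant curvature in
each of the following cases.

(a) The interval $I_1$ is unbounded, and the scalar curvature is
$\mbox{\rm const}+o(r^{-2})$ as $r^2=|y_1|\to\infty$ with the other
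coordinates fixed.

(b) $L$ is algebraic, and $L_k$ lies outside a certain countable family of
linear subspaces. This family depends only on $D$ and $k$, and none of its
members contains $R^k$.}
\medskip

The condition in (a) holds for the usual asymptotically flat or (A)dS
fall-off. By (b) and the Proposition, for $(D,k)\ne(4,2)$ the conclusion of
Theorem~1 holds for all algebraic Lagrangians of degree $k$ outside a set of
measure zero. The case $(4,2)$ must be left out, since the Kerr metric solves
four dimensional quadratic gravity. Constant curvature metrics have the form
(\ref{off}) locally. So Theorems 1 and 2(b) list all solutions with a
principal tensor: they are the maximally symmetric vacua of the theory.

The idea of the proofs is as follows. As algebraic expressions, the field
equations have a pole at $y_1=y_2$. For the Kerr metric this is the
complexified ring singularity $r^2+a^2\cos^2\theta=0$. We show that the
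leading coefficient at the pole is a power of $X_1-X_2$. This forces all
$X_a$ to be one rational function, and leaves no room for a mass term in the
radial function. The poles of the rational function are then excluded.

\section{Collision of eigenvalues}

\subsection{An algebraic lemma}

The locus $y_1=y_2$ lies outside the coordinate domain, and the $X_a$ are
only smooth. The following lemma replaces analytic continuation.

\medskip\noindent
{\bf Lemma.} {\it Let $\Gamma$ be a curve
$y\mapsto(y,X_1(y),f_1(y),\ldots,f_m(y))$, $y\in I_1$, in
$\mathbb{C}\times\mathbb{C}^*\times\mathbb{C}^m$. Suppose that for all but
finitely many $s\in I_2$ there is a polynomial $\Phi_s$ in
$y,f_0^{\pm1},f_1,\ldots,f_m$ which vanishes on $\Gamma$ and obeys
\be\label{lead}
\Phi_s|_{y=s}=\kappa_s\,(f_0-X_2(s))^l\,,\qquad \kappa_s\ne0\,,\quad l\ge1\, .
\ee
Then $X_1$ and $X_2$ are restrictions of one rational function.}
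\medskip

{\it Proof.} The Zariski closure of $\Gamma$ has finitely many irreducible
components, and $y$ is non-constant on at least one of them. Let $Z$ be any
such component. On $Z$ the function $y$ takes all but finitely many complex
values. Every $\Phi_s$ vanishes on $Z$. So for all but finitely many
$s\in I_2$, the projection of $Z$ to the $(y,f_0)$ plane meets the line $y=s$
in the single point $f_0=X_2(s)$.

By Chevalley's theorem this projection contains a dense open subset of its
closure. The closure cannot be the whole plane, since then all but finitely
many lines $y=s$ would meet the projection in infinite sets. It is therefore
an irreducible curve. For all but finitely many $s$ the number of
intersection points equals the degree of this curve in $f_0$, so the degree
is one.

Hence $f_0=X(y)$ on $Z$ with $X$ rational, and $X=X_2$ on $I_2$ by
continuity. In particular $X$ does not depend on $Z$. The remaining
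components account for finitely many values of $y$. Thus $X_1=X$ on $I_1$,
again by continuity. $\square$

We apply the Lemma with $f_j=d^jX_1/dy^j$. We fix $y_2=s$ and $y_b=s_b\in I_b$
for $b\ge3$, together with the values of $X_2$, $X_b$ and their derivatives
at these points. We treat $y_1=s+\delta$ and $f_0,\ldots,f_m$ as independent
complex variables, and put
\be
\Pi=\prod_{b\ge3}(s-s_b)\,,\qquad A=f_0/\Pi\,,\qquad B=X_2(s)/\Pi\,,\qquad
\tau=A-B\, .
\ee

\subsection{Non-exceptional theories}\label{blow}

The components of (\ref{off}) and of its inverse are polynomials in
$y_a^{\pm1}$, $(y_a-y_b)^{-1}$ and $X_a^{\pm1}$. So the scalar
${\cal I}=E^\mu{}_\nu E^\nu{}_\mu$ is a polynomial in these quantities and in
the derivatives of the $X_a$ up to order $m=2k$. We claim that
\be\label{lim}
\lim_{\delta\to0}\delta^{6k}\,{\cal I}=(4s\tau)^{2k}\,{\cal I}_*\, ,
\ee
where ${\cal I}_*$ is the same scalar for $L_k$ and $g_*$ at $u=1$. Since
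$g_*$ is Riemannian, ${\cal I}_*>0$ in a non-exceptional theory.

To compute ${\cal I}$, replace each $X_a$ by the polynomial of degree $m$
with the prescribed derivatives at the chosen point. The metric becomes
holomorphic. Put
\be
y_1=s+\delta u_1\,,\qquad y_2=s+\delta u_2\,,\qquad
y_b=s_b+\delta^{3/2}u_b\,,\qquad u=u_1-u_2\, ,
\ee
so that the chosen point is $u_1=1$, $u_2=u_b=0$.

Let $\ell$ be the linear map $\beta^j\mapsto d\psi_j$, and let
$\pi=\prod_{b\ge3}(1+\beta s_b)$. The polynomials
\be
(1+\beta s)\pi\,,\qquad \beta\pi\,,\qquad
\frac{(1+\beta s)^2\pi}{1+\beta s_b}\ \ (b\ge3)\,,\qquad
(1+\beta s)^2\pi\ \ (\mbox{for odd }D)
\ee
form a basis of the polynomials of degree at most $n-1+\ve$. Define new
Killing coordinates by requiring that their images under $\ell$ are
$\delta^2dt$, $\delta\,d\zeta$, $\delta^{3/2}d\phi_b$ and
$\delta^{3/2}d\phi_0$. For odd $D$ and $c=0$ put $\phi=\delta^{3/2}\phi_0$
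instead. Then
\be
\sum_jA_1^{(j)}d\psi_j=\delta^2(dt+u_2d\zeta)+O(\delta^{5/2})\,,\qquad
\sum_jA_2^{(j)}d\psi_j=\delta^2(dt+u_1d\zeta)+O(\delta^{5/2})\, .
\ee
The other Killing forms in (\ref{off}) equal
$\delta^{3/2}d\phi_b+O(\delta^2)$ and $\delta^{3/2}d\phi_0+O(\delta^2)$. Also
$\delta\, Q_1\to A/u$ and $\delta\, Q_2\to-B/u$, while the other coefficients
tend to non-zero constants. Therefore $\delta^{-3}ds^2$ converges near the
chosen point, with all derivatives, to the sum of a flat metric and
\be
\frac{u}{4s}\Big(\frac{du_1^2}{A}-\frac{du_2^2}{B}\Big)
+\frac{A(dt+u_2d\zeta)^2-B(dt+u_1d\zeta)^2}{u}\, .
\ee
For $\tau\ne0$ put $v=(Au_2-Bu_1)/\tau$. The last expression becomes
\be
\frac{1}{4s\tau}\Big[u\Big(du^2-\frac{\tau^2}{AB}\,dv^2-4sAB\,d\zeta^2\Big)
+\frac{4s\tau^2}{u}(dt+v\,d\zeta)^2\Big]\, .
\ee
After constant complex rescalings of $v,\zeta,t$ and of the flat coordinates,
the limit is $g_*/(4s\tau)$. The scaling law for $E^\mu{}_\nu$ shows that
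only $L_k$ survives in $\delta^{6k}{\cal I}$, and it gives (\ref{lim}). The
Laurent coefficients of ${\cal I}$ in $\delta$ are polynomials in
$f_0^{\pm1},f_1,\ldots,f_m$, so (\ref{lim}) holds for $\tau=0$ as well.

Multiplying $\delta^{6k}{\cal I}$ by powers of $y_1$ and $y_1-s_b$ gives a
polynomial $\Phi_s$ which obeys (\ref{lead}). It vanishes on $\Gamma$ by the
field equations.

\subsection{Lovelock theories}\label{lovcol}

Here we use the component $E^1{}_1$ in (\ref{lovd}). Setting $e^1=0$ turns
$J_1$ into zero and $g_1$ into $\gamma=e^{\hat1}\otimes e^{\hat1}$, with
$\gamma^2=0$. Let $\tilde G,\tilde J,\tilde\rho$ be the quantities
(\ref{rho}) at $z=s$ with the planes 1 and 2 omitted. Put
$\tilde V=(x_2\tilde G,\tilde J)$, so that
$\tilde\rho=\tilde V\cdot\tilde V$.

Only the terms $a=1,2$ of (\ref{res}) are singular at $\delta=0$. For
$\varphi$ holomorphic near $s$,
\be
\sum_{a=1,2}\Res_{z=y_a}\frac{F_a\,\varphi}{p\,(z-y_1)^i(z-y_2)^j}
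=(-1)^i\binom{i+j}{i}\frac{\tau\varphi(s)}{\delta^{i+j+1}}
+O(\delta^{-i-j})\, .
\ee
Keeping the most singular term in the coefficient of each of $1$, $\gamma$,
$V_2^i$, $v_2$ and $\gamma g_2$, we get
\be\label{sing}
\Omega\simeq-\frac{\tau}{\delta}\Big[\tilde\rho
+\frac{x_2}{\delta}\,(2V_2\cdot\tilde V-2\gamma\tilde V^0)
+\frac{x_2^2}{\delta^2}\,(8v_2-4\gamma g_2)\Big]\, .
\ee
By (\ref{alg}), $\Omega^j$ has a pole of order at most $j+3$, and this order
occurs only in the coefficient of $\gamma v_2$.

Three products contribute to $\gamma v_2$ in the $k$th power of the bracket:
\begin{gather}
(-2\gamma\tilde V^0)(8v_2)=(-4\gamma g_2)(2V_2\cdot\tilde V)
=-16\,\gamma v_2\tilde V^0\,,\nonumber\\
(-2\gamma\tilde V^0)(2V_2\cdot\tilde V)^2
=-16\,\gamma v_2\tilde V^0\tilde\rho\, .
\end{gather}
They occur $k(k-1)$, $k(k-1)$ and $k(k-1)(k-2)/2$ times, and all remaining
factors are $\tilde\rho$. Hence
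\be\label{pole}
E^1{}_1=-8k(k-1)(k+2)\,\alpha_k\,s^2\,\trc(\tilde G\tilde\rho^{\,k-2})\,
\frac{(-\tau)^k}{\delta^{k+3}}+O(\delta^{-k-2})\, .
\ee
This term is absent for $k=1$, which is why Einstein gravity escapes the
argument.

The trace in (\ref{pole}) is a rational function of $s$. For large $s$ one
has $\tilde G\simeq\tilde g/s$ and $\tilde\rho\simeq\tilde g^2/s$, where
$\tilde g=g-g_1-g_2$. Since $D\ge2k+1$,
\be
\lim_{s\to\infty}s^{k-1}\trc(\tilde G\tilde\rho^{\,k-2})
=\trc\tilde g^{\,2k-3}=\frac{(D-4)!}{(D-2k-1)!}\ne0\, .
\ee
So the trace vanishes for at most finitely many $s$. After denominators are
cleared, $\delta^{k+3}E^1{}_1$ obeys (\ref{lead}).

In both classes of theories the Lemma applies to every pair of indices. We
conclude that {\em all $X_a$ are restrictions of one rational function $X$,
and so all $F_a$ are restrictions of one rational function $F$}.

\section{On-shell metric}

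It remains to show that $F$ is a polynomial of degree at most $n$. The frame
components of the curvature are now rational in the $x_a$, so any algebraic
relation between them and their derivatives extends to complex $x_a$. We
write $F[y_1,\ldots,y_n]=\sum_aF(y_a)/U_a$. For $F=y^m$ with $m\ge0$ this is
the complete symmetric polynomial of degree $m-n+1$, which is zero for
$m<n-1$.

\subsection{Proof of Theorem 1}

The sum (\ref{res}) is now an integral of $F\rho/p$ around the points $y_a$.
It stays regular when all $x_a$ tend to a common generic value $\sqrt y$. Put
$\bar g=\sum_{a=1}^ng_a$ and $\bar J=\sum_aJ_a$. The limit is
\be
\Omega=(\lambda+\kappa)\,\bar g^2+\kappa\,\bar J\cdot\bar J
+2\lambda\,\bar gg_0\,,\qquad
\lambda(y)=-\frac{F^{(n)}(y)}{n!}\,,\qquad \kappa=\frac{y\lambda'}{n+1}\, .
\ee
Suppose that $\lambda(y)$ is not constant. Then it has a pole on the Riemann
sphere, of some order $m\ge1$. At this pole $\kappa\to\infty$, and the ratio
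$(\lambda+\kappa)/\kappa$ has a limit $\theta\ge0$:
\begin{enumerate}
\item at infinity $\theta=1+(n+1)/m$;
\item at a finite point $y\ne0$ one has $\theta=1$;
\item at $y=0$ one has $\theta=1-(n+1)/m$, and $m\ge n+1$ because $\lambda$
is the $n$th derivative of a rational function.
\end{enumerate}
Take $A=0$ in (\ref{lovd}) for odd $D$, and $A=1$ for even $D$. The term with
$g_0$ drops out. Dividing by $\kappa^k$ and passing to the pole we get
\be\label{pos}
\trc_A\,(\theta\,\bar g^2+\bar J\cdot\bar J)^k=0\, .
\ee
Expand this expression with the help of (\ref{alg}). The trace is
multiplicative over different planes. On a plane which does not contain $e^A$
it takes the values $1,2,0,1$ on $1,g_a,J_a^i,v_a$, and $\trc\gamma=1$. So
every term is non-negative. There are $[(D-1)/2]\ge k$ planes which do not
contain $e^A$, and the product of $J_a\cdot J_a=6v_a$ over $k$ of them gives
a positive term. This contradicts (\ref{pos}). Hence $F^{(n)}$ is constant.
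$\square$

\subsection{Proof of Theorem 2(a)}\label{asym}

By (\ref{scal}), $R=-K[y_1,\ldots,y_n]$ with $K=4yF''+(2+4\ve)F'$. Write
$K=K_++K_-$, where $K_+$ is a polynomial and $K_-$ vanishes at infinity. Then
\be\label{dd}
\lim_{y_1\to\infty}y_1K_-[y_1,\ldots,y_n]=-K_-[y_2,\ldots,y_n]\, .
\ee
Since $R$ is bounded, $K_+$ has degree at most $n-1$, and it contributes a
constant to $R$. The fall-off condition now gives $K_-[y_2,\ldots,y_n]=0$.
Solving this for $K_-(y_2)$ shows that $K_-$ is a polynomial, so $K_-=0$.

A pole of $F$ at $y\ne0$ would give a pole of $K$. A power $y^m$ in $F$ gives
the term
\be\label{pow}
2m(2m-1+2\ve)\,y^{m-1}
\ee
in $K$, which is non-zero for every integer $m\ne0$. Hence $F$ has no pole at
$y=0$ either, and its degree is at most $n$. $\square$

\subsection{Proof of Theorem 2(b)}

For an algebraic Lagrangian, with
${\cal P}^{\mu\nu\alpha\beta}=\pa L/\pa R_{\mu\nu\alpha\beta}$,
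\be\label{eom}
E_{\mu\nu}={\cal P}_\mu{}^{\alpha\beta\gamma}R_{\nu\alpha\beta\gamma}
-\tfrac12g_{\mu\nu}L-2\nabla^\alpha\nabla^\beta{\cal P}_{\mu\alpha\beta\nu}\, .
\ee
We first find the form of $E_{11}-E_{\hat1\hat1}$. The tensor ${\cal P}$ is
torus invariant and depends only on the $x_a$. So it can be regarded locally
as an $SO(D)$-equivariant function ${\cal P}(h)$ of a 2-form. By
(\ref{pcky}) and the chain rule,
\be\label{chain}
\nabla_\alpha\nabla_\beta{\cal P}
={\cal P}''(h)(e_\alpha\wedge\xi,e_\beta\wedge\xi)
+{\cal P}'(h)(e_\beta\wedge\nabla_\alpha\xi)\, .
\ee
The last term here and the first two terms of (\ref{eom}) give torus
invariant tensors, which cancel in $E_{11}-E_{\hat1\hat1}$. The rest of
$E_{\mu\nu}$ has the form $M_{\mu\nu\alpha\beta}\xi^\alpha\xi^\beta$ with $M$
torus invariant. The difference $E_{11}-E_{\hat1\hat1}$ has charges $\pm2$
under rotations of the first plane, so both factors $\xi$ must lie in this
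plane. By (\ref{hxi}),
\be
E_{11}-E_{\hat1\hat1}=Q_1\sum_{j=2}^k\Delta_j\, ,
\ee
where $\Delta_j$ is a fixed linear combination of the components of
${\cal P}''(h)$ for $L_j$.

The derivative of an equivariant function along $\omega_a$ is $\pa/\pa x_a$.
Its derivative along a root vector of $so(D)$ is a constant rotation of its
value, divided by the root. The roots are $x_a\pm x_b$ and, for odd $D$,
$x_a$. Combined with (\ref{curv}), this shows that $\Delta_j$ is a polynomial
in the derivatives of $T$ and the inverse roots. Its coefficients are
constants which depend linearly on $L_j$. Each monomial has $j-1$ factors of
$T$, and its total number of derivatives and inverse roots is $2j$.

For a scalar $\varphi(x)$ the connection of (\ref{off}), listed in
\cite{HHOY}, gives
$\nabla_1\nabla_1\varphi-\nabla_{\hat1}\nabla_{\hat1}\varphi
=Q_1\pa^2\varphi/\pa x_1^2$. Hence
\be\label{Rk}
\Delta_k=-k\,\frac{\pa^2R^{k-1}}{\pa x_1^2}\qquad\mbox{for }L_k=R^k\, .
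\ee

Suppose that $F$ is not a polynomial of degree at most $n$. Then one of the
following holds with an integer $m$ and a constant $C\ne0$. In each case we
take the indicated limit.
\begin{enumerate}
\item $F\simeq Cy^m$ at infinity, $m>n$. Put $x_a=\delta u_a$ and let
$\delta\to\infty$.
\item $F\simeq Cy^m$ at zero, $m<0$. Put $x_a=\delta u_a$ and let
$\delta\to0$.
\item $F\simeq C(x-x_0)^m$ at $x_0\ne0$, $m<0$. Put $x_a=x_0+\delta u_a$ and
let $\delta\to0$.
\end{enumerate}
Then $\delta^{-\nu}T\to C'\,\Theta_m(u)$ with all derivatives, where
$C'\ne0$ and
\begin{align}
\Theta_m&=\sum_a\frac{u_a^{2m}}{\prod_{b\ne a}(u_a^2-u_b^2)}\,,&
\nu&=2(m-n+1)&&\mbox{in the first two cases,}\\
\Theta_m&=\sum_a\frac{u_a^{m}}{\prod_{b\ne a}(u_a-u_b)}\,,&
\nu&=m-n+1&&\mbox{in the third case.}
\end{align}
In all cases $\delta^{\nu-2}\to\infty$ and
$\Delta_j=O(\delta^{(\nu-2)(j-1)-2})$. The equation $\sum_j\Delta_j=0$
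therefore forces the leading coefficient of $\Delta_k$ to vanish.

Up to the factor $C'^{\,k-1}$, this coefficient is obtained from $\Delta_k$
by replacing $x,T$ by $u,\Theta_m$. In the third case one also drops the
monomials which contain $1/(x_a+x_b)$ or $1/x_a$. Its vanishing is a linear
condition on $L_k$ which depends only on $D$, $k$, $m$ and the case. These
conditions define the countable family of subspaces in the theorem.

It remains to check that $R^k$ obeys none of them. By (\ref{scal}) and
(\ref{pow}), the leading coefficient of $R$ is a non-zero multiple of
$\Theta_{m-1}$ in the first two cases, and of $\Theta_{m-2}$ in the third. As
a function of $u_1$ it is a polynomial of degree at least two in the first
case, and it has a pole at $u_1=0$ in the other two. Its $(k-1)$th power is
thus never linear in $u_1$, and the leading coefficient of (\ref{Rk}) is
non-zero. $\square$

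\section{Further developments}

\subsection{Degenerate tensors}

When some rotation parameters of a black hole coincide or vanish, $h$ has
constant eigenvalues. Let $n$ now be the number of non-constant $y_a$, and
let $\eta_i$ be the constant eigenvalues of $-h^2$. The metric was found in
\cite{HOY}. It is obtained from (\ref{off}) by two changes.

(1) One adds $\sum_ip_i\,g^{(i)}$, where $p_i=\prod_a(y_a-\eta_i)$. For
$\eta_i\ne0$ the metric $g^{(i)}$ is K\"ahler. A zero eigenvalue contributes
either an arbitrary metric $g^{(0)}$, and then $c=0$, or the last term of
(\ref{off}).

(2) One adds to each $d\psi_j$ a fixed constant combination of potentials of
the K\"ahler forms.

The curvature is given in the appendices of \cite{OY}. Include the new blocks
in the sums $G$ and $J$ of (\ref{rho}), with $y_a$ replaced by $\eta_i$, and
leave $p(z)$ unchanged. Then the curvature reads
\be\label{resd}
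\Omega=-\sum_a\Res_{z=y_a}\frac{X_a\,\rho}{p}-S\rho(0)
+\sum_i\frac{\Omega^{(i)}}{p_i}\, .
\ee
Here $\Omega^{(i)}$ has the frame components of the curvature of $g^{(i)}$,
and the second term is absent for $c=0$.

\medskip\noindent
{\bf Theorem 3.} {\it Let such a metric with $n\ge2$ solve the equations of a
non-exceptional theory or of a Lovelock theory, with $k\ge2$. Then all $X_a$
are restrictions of one rational function. If in addition the frame
components of $\Omega-\lambda g^2$ are $o(r^{-2})$ as $r^2=|y_1|\to\infty$,
for a constant $\lambda$, then the metric has constant curvature.}
\medskip

{\it Proof.} Fix a point of the new factors, and choose potentials which
vanish there. In section~\ref{blow} rescale the coordinates around this point
by $\delta^{3/2}$. The potentials are then $O(\delta^3)$ and drop out, and
the new factors become flat. So (\ref{lim}) holds. In section~\ref{lovcol}
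use (\ref{resd}), whose last two terms are regular at $y_1=y_2$. So
(\ref{pole}) holds, with the same limit of the trace at large $s$. The Lemma
gives the first statement.

The coefficient of $v_2$ in $\Omega$ is still $-T_{22}$, with
$T=F[y_1,\ldots,y_n]$. Split $F=F_++F_-$ as in section~\ref{asym}. Since
$T_{22}$ is bounded, $F_+$ has degree at most $n$. By (\ref{dd}) the fall-off
gives $\pa^2F_-[y_2,\ldots,y_n]/\pa x_2^2=0$. The function
$F_-[y_2,\ldots,y_n]$ tends to zero as $x_2\to\infty$, so it vanishes, and
$F_-=0$.

Now apply the residue theorem to (\ref{resd}). The pole of $X$ at $z=0$
cancels the term $S\rho(0)$, and we get
\be\label{rest}
\Omega=\lambda g^2+\sum_i\Big(\Res_{z=\eta_i}\frac{X\rho}{p}
+\frac{\Omega^{(i)}}{p_i}\Big)\, .
\ee
For $\eta_i\ne0$ the coefficient of $g_2g_i$ is
$2\eta_iX(\eta_i)/[p(\eta_i)(\eta_i-y_2)]$. It is $o(r^{-2})$ only if
$X(\eta_i)=0$. Each term of the sum in (\ref{rest}) is then a tensor on its
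own block, independent of $y_1$, divided by $p_i$. The fall-off makes it
vanish. $\square$

The condition $n\ge2$ holds for every pattern of equal or vanishing rotation
parameters of the Kerr-(A)dS metrics except two: no rotation, and equal
rotation in all planes for odd $D$ \cite{OY}. It cannot be dropped, since the
static Gauss-Bonnet black holes \cite{BD} have the tensor $h=r\,dr\wedge dt$
with $n=1$.

The fall-off condition cannot be dropped from Theorem~3 either. Take one two
dimensional factor with $\eta\ne0$, and any polynomial
$F=-\lambda y^n+\ldots$, so that $D=2n+2+\ve$. Every term of
$\Omega-\lambda g^2$ in (\ref{rest}) has total degree at least two in this
factor, where the maximum is four. Hence $(\Omega-\lambda g^2)^3=0$. The
tensor (\ref{lov}) is a linear function of $\prod_{j=1}^k(\Omega-\lambda_jg^2)$,
where $\lambda_j$ are the curvatures of the vacua. So for $D\ge7$ these
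metrics solve every Lovelock theory in which $\lambda$ is a triple vacuum.
Their Ricci eigenvalue on the $a$th plane is
\be
(D-1)\lambda+\frac{2\eta X(\eta)}{p(\eta)(\eta-y_a)}\, ,
\ee
so for $X(\eta)\ne0$ they are not Einstein.

\subsection{Weak coupling}

The obstruction is already present at first order in the coupling. Let
$L=R-2\Lambda+\epsilon L'$, where $L'$ is non-exceptional or Lovelock, with
$k\ge2$. Suppose that a canonical metric with functions
$F_a+\epsilon\dot F_a$ solves the equations to first order in $\epsilon$.
Then the tensor $E^\mu{}_\nu$ of $L'$, computed from the $F_a$, equals minus
the Einstein tensor computed from the $\dot F_a$. By (\ref{curv}) the frame
components of the latter have poles of order at most three at $y_1=y_2$.
They do not affect the leading terms (\ref{lim}) and (\ref{pole}).

So the Lemma applies, with $\dot F_1$ and its derivatives included among the
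$f_j$. It shows that the functions $F_a=P+b_ax_a^{1-\ve}$ are one rational
function, and hence one polynomial of degree at most $n$. Thus no
Kerr-NUT-(A)dS metric of non-constant curvature has a first order correction
within the canonical family.

All these results concern the symmetries generated by (\ref{pcky}). They do
not exclude Killing tensors of a different origin, or the tensors with
torsion which occur in supergravity \cite{Fr,LRR}.

\end{document}
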